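# The binary black-hole dynamics at all post-Newtonian orders: what Lorentz invariance fixes and what it leaves free

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, at every post-Newtonian (PN) order, the restrictions that global Lorentz invariance places on the local conservative dynamics of two point masses. Every Poincaré-invariant Hamiltonian that is polynomial in the masses is canonically equivalent to one given here in closed form, together with its center-of-mass vector. An ambiguous term is allowed if and only if its contribution to the total linear momentum is a total time derivative. A center-of-mass Hamiltonian has a Poincaré-invariant, mass-polynomial extension to arbitrary frames if and only if its scattering angle obeys the known mass-polynomiality rule. At the $n$PN order exactly $\lfloor n^2/4\rfloor$ coefficients escape Lorentz invariance, exchange symmetry and the test-mass limit.

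## I. Introduction

The motion of binary systems governs the gravitational waves they emit. It is usually computed by replacing the bodies with point masses. At the 3PN order this produced a kinetic and a static regularization ambiguity [1]. Jaranowski and Schäfer [2] noticed that the kinetic one adds to the total linear momentum a vector $\mathbf D$ which is not a total time derivative. They concluded that the center-of-mass theorem should fix it. The value $\omega_{\rm kinetic}=41/24$ was then obtained by constructing the Poincaré generators in an arbitrary frame [3] (see also [4]), and dimensional regularization gave $\omega_{\rm static}=0$ [5]. The generators have since been constructed at the 4PN order [6] and at the first two post-Minkowskian (PM) orders [7].

Lorentz invariance alone puts no condition on a center-of-mass Hamiltonian, as Bakamjian and Thomas showed [8]. Generators valid to all orders also follow from two mass-shell constraints with a common potential [9], a method recently applied to gravitating binaries in [10]. These constructions divide by the total mass or energy, and they accept any value of $\omega_{\rm kinetic}$. A point-mass calculation, in contrast, gives a Hamiltonian that is polynomial in the masses.

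By iterating the field equations, Damour [11] derived a polynomial rule for the mass dependence of the scattering angle. It was used to constrain the 5PN and 6PN dynamics [12]. This rule is a necessary condition. To our knowledge it has not been shown whether it is sufficient, or whether the Poincaré algebra yields further conditions at some high order.

In this paper we settle the question at all orders. We give mass-polynomial generators in closed form and compute their scattering angle (Sec. II). We prove that the condition of Ref. [2] is necessary and sufficient, and that our closed form covers all cases (Sec. III). We then prove that Damour's rule is exactly what Lorentz invariance demands in the center-of-mass frame (Sec. IV). We treat nonspinning, conservative dynamics that is local in time and free of logarithms. PN expansions are formal series.

Our notation is as follows. Newton's constant and $c$ are set to one. The canonical variables are $\mathbf x_a,\mathbf p_a$ ($a=1,2$), and
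$$\mathbf r=\mathbf x_1-\mathbf x_2=r\,\mathbf n,\quad \mathbf u_a=\frac{\mathbf p_a}{m_a},\quad \mathbf v=\mathbf u_1-\mathbf u_2,\quad M=m_1+m_2,\quad \nu=\frac{m_1m_2}{M^2}.$$
The total momenta are $\mathbf P=\mathbf p_1+\mathbf p_2$ and $\mathbf J=\sum_a\mathbf x_a\times\mathbf p_a$.

## II. The conservative Hamiltonian to all PN orders

### A. Point-mass Hamiltonians

Let $\mathcal A_d$ be the set of finite sums of terms
$$\frac{m_1^i\,m_2^j}{r^k}\,f(\mathbf n,\mathbf u_1,\mathbf u_2),\qquad i,j\ge1,\quad i+j=k+1 .\tag{1}$$
Here $f$ is a mass-independent polynomial, homogeneous of degree $d-2k$ in the $\mathbf u_a$. It is a scalar, vector or tensor under rotations and reflections. The integer $k$ is the PM order. We write $\mathcal A'_d$ when $m_1^im_2^j$ may be replaced by any function of the masses that is homogeneous of degree $k+1$, with $k\ge1$.

By a *point-mass Hamiltonian* we mean
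$$H=\sum_a m_a\sqrt{1+\mathbf u_a^2}+V,\qquad V=\sum_{n\ge0}V_n,\quad V_n\in\mathcal A_{2n+2},\quad V_0=-\frac{m_1m_2}{r}.\tag{2}$$
The 3PN Hamiltonian of [3], ambiguous terms included, has this form. As in [3], the center-of-mass vector is sought without restricting its mass dependence:
$$\mathbf G=\sum_a m_a\sqrt{1+\mathbf u_a^2}\;\mathbf x_a+V\mathbf x_2+\sum_{n\ge1}\mathbf K_n,\qquad \mathbf K_n\in r\mathcal A'_{2n}.\tag{3}$$
We denote by $H_n$ and $\mathbf G_n$ the parts that would carry the factor $c^{-2n}$. Thus $\mathbf G_0=\sum_am_a\mathbf x_a$, and $\mathbf G_n$ contains $V_{n-1}\mathbf x_2+\mathbf K_n$.

Euclidean covariance and $\{G_i,P_j\}=\delta_{ij}H$ are built into (2) and (3). We call $H$ *Poincaré invariant* through a given order if some vector (3) satisfies, through that order, the remaining relations
$$\{G_i,H\}=P_i,\qquad \{G_i,G_j\}=-\epsilon_{ijk}J_k .\tag{4}$$

On translation-invariant functions, the Newtonian time derivative and the Galilei boost are
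$$\dot F=\{F,H_0\}=\mathbf v\cdot\partial_{\mathbf r}F+\frac{\mathbf n}{r^2}\cdot\big(m_1\partial_{\mathbf u_2}-m_2\partial_{\mathbf u_1}\big)F,\qquad
\mathcal DF=\{\mathbf G_0,F\}=(\partial_{\mathbf u_1}+\partial_{\mathbf u_2})F .\tag{5}$$
These two operators commute.

Two Hamiltonians are *equivalent* if they are related by successive canonical transformations $F\to F+\{F,g\}+\cdots$, with scalar generators $g\in r\mathcal A_{2n+1}$, $n\ge1$. Such transformations preserve the forms (2) and (3). Indeed, a bracket removes only one power of a mass, so that $\{r^\alpha\mathcal A_d,r^\beta\mathcal A_{d'}\}\subset r^{\alpha+\beta-1}\mathcal A_{d+d'-1}$. Brackets with the free terms and with $\mathbf x_2$ likewise keep the factor $m_1m_2$. A generator of order $n$ leaves the lower orders unchanged and gives
$$H_n\to H_n-\dot g,\qquad \mathbf G_n\to\mathbf G_n+\mathcal Dg .\tag{6}$$

### B. The generators in closed form

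Take a potential
$$y(\gamma,\rho)=\sum_{k\ge1}\frac{y_k(\gamma)}{\rho^k},\qquad y_k=\sum_{l\ge0}y_{kl}\,q^{2l},\qquad q^2\equiv\gamma^2-1,\qquad y_{10}=1,\tag{7}$$
with $y_{kl}$ homogeneous of degree $k-1$ in the masses. We assign to $y_{kl}$ the PN order $k+l-1$. We call $y$ *polynomial* if all $y_{kl}$ are polynomials in the masses. Define
$$\rho=\sqrt{r^2+(\mathbf r\cdot\mathbf u_2)^2},\qquad e_2=\sqrt{1+\mathbf u_2^2},\qquad e_1=\sqrt{1+\mathbf u_1^2-2m_2\,y(\gamma,\rho)},\tag{8}$$
where $\gamma$ solves the single equation
$$\gamma=e_1e_2-\mathbf u_1\cdot\mathbf u_2-m_1\,y(\gamma,\rho).\tag{9}$$

**Result 1.** *For every $y$, the functions*
$$H[y]=m_1e_1+m_2e_2,\qquad \mathbf G[y]=m_1e_1\mathbf x_1+m_2e_2\mathbf x_2\tag{10}$$
*obey the Poincaré algebra. If $y$ is polynomial, $H[y]$ is a point-mass Hamiltonian and $\mathbf G[y]$ is polynomial in the masses.*

To prove this, first let $y$ be a finite sum of terms $y_k(\gamma)/\rho^k$ with smooth $y_k$. Eq. (9) then has a unique solution near the free one at large $r$. On the phase space of four-vectors $(x_a^\mu,p_{a\mu})$, with signature $(-+++)$, consider
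$$\phi_1=p_1^2+m_1^2-2m_1^2m_2\,y(\gamma,\rho),\qquad \phi_2=p_2^2+m_2^2,\tag{11}$$
where $x=x_1-x_2$ and
$$\gamma=-\frac{(p_1+p_2)^2+m_1^2+m_2^2}{2m_1m_2},\qquad \rho^2=x^2-\frac{(x\cdot p_2)^2}{p_2^2}.$$
The use of two constraints is that of [9]. The difference is that one body stays on its free mass shell, as in the quantum equation of Gross [13].

The flow of $\phi_2$ moves $x_2$ along $p_2$ and leaves $\rho$ unchanged, so $\{\phi_1,\phi_2\}=0$. Both constraints commute with $P^\mu=\sum_ap_a^\mu$ and $J^{\mu\nu}=\sum_a(x_a^\mu p_a^\nu-x_a^\nu p_a^\mu)$.

Now impose $\phi_a=0$ and $x_a^0=0$. The matrix $\{x_a^0,\phi_b\}$ is invertible at large $r$, and the constraints give $p_a^0=m_ae_a$ with (8) and (9). The symplectic form restricts to $\sum_ad\mathbf p_a\wedge d\mathbf x_a$, so the Dirac bracket is the ordinary bracket in $(\mathbf x_a,\mathbf p_a)$.

Since $\{\phi_a,\phi_b\}=\{x_a^0,x_b^0\}=0$, each correction term in the Dirac bracket of two functions contains the bracket of one of them with some $\phi_a$. These terms vanish for $P^\mu$ and $J^{\mu\nu}$, whose restrictions therefore obey the Poincaré algebra exactly. The restrictions are $H[y]$, $\mathbf P$, $\mathbf J$ and $\mathbf G[y]$. The statement for the series (7) follows, because each PN order involves only finitely many $y_{kl}$.

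For polynomial $y$, iteration of (9) gives a power series in $m_a/r$, $\mathbf u_a\cdot\mathbf u_b$ and $(\mathbf n\cdot\mathbf u_2)^2$ with numerical coefficients. The interaction $V=m_1\big(e_1-\sqrt{1+\mathbf u_1^2}\big)$ contains the factor $m_1m_2y$, so it has the form (2). Finally, $\sum_n\mathbf K_n=V\mathbf r$. This proves Result 1.

At leading order Eq. (9) gives $q^2=w$, where
$$w\equiv\mathbf v^2-\frac{2M}{r}.$$
Changing the coefficients of order $n\ge1$ therefore leaves the lower orders of $H[y]$ unchanged and gives
$$\delta H_n=-m_1m_2\sum_{k=1}^{n+1}\delta y_{k,n+1-k}\,\frac{w^{n+1-k}}{r^k}.\tag{12}$$

### C. The scattering angle

Put $\mathbf P=0$ and $\mathbf p=\mathbf p_1$. For total energy $E$ and angular momentum $L$, define $\gamma$, the impact parameter $b$ and coefficients $\theta_k$ of the scattering angle $\chi$ by
$$E^2=m_1^2+m_2^2+2m_1m_2\gamma,\qquad b=\frac{LE}{m_1m_2q},\qquad \frac\chi2=E\sum_{k\ge1}\frac{\theta_k(\gamma)}{b^k}.\tag{13}$$

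The function $\chi(E,L)$ is a canonical invariant, order by order. To see this, use $1/r$ and $\mathbf n\cdot\mathbf p$ as variables, with the polar angle as time. For truncated series, the orbit equations and the flows of the generators $g$ are analytic at $1/r=0$. The flows preserve $L$ and fix every point with $1/r=0$.

**Result 2.** *Let $z=1/\rho$, and let $[z^{k-1}]$ denote the coefficient of $z^{k-1}$. For $H[y]$,*
$$\theta_k=\frac{I_k}{q^2}\,[z^{k-1}]\Big(\sigma^{k/2-1}\frac{\partial y}{\partial z}\Big),\qquad
\sigma=1+\frac{2(m_2+m_1\gamma)y+m_1^2y^2}{q^2},\qquad I_k=\int_0^1\frac{t^k\,dt}{\sqrt{1-t^2}}.\tag{14}$$

Formulas of this kind are known for isotropic center-of-mass potentials [14]. What matters here is that $\sigma$ is polynomial in the masses.

It suffices to take a truncated $y$ with $y_1>0$, and large $b$. Write $|\mathbf p|=m_2\sinh\eta$. Squaring $m_1e_1=E-m_2\cosh\eta$ gives the energy surface
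$$E\cosh\eta-m_1^2\,y(\gamma,\rho)=m_2+m_1\gamma .\tag{15}$$
Hence $\sinh\eta_\infty=m_1q/E$, $\;L=b\,m_2\sinh\eta_\infty$, and $\sinh^2\eta/\sinh^2\eta_\infty=\sigma$.

Take $\eta$ and the polar angle $\varphi$ of $\mathbf p$ as coordinates in the orbital plane. Let $r_\parallel$ and $r_\perp$ be the components of $\mathbf r$ along and across $\mathbf p$. The conjugate momenta are $\pi_\eta=-m_2r_\parallel\cosh\eta$ and $L=-m_2r_\perp\sinh\eta$. From (8),
$$m_2^2\rho^2=m_2^2\big(r_\parallel^2\cosh^2\eta+r_\perp^2\big)=\pi_\eta^2+\frac{L^2}{\sinh^2\eta}.$$
The left side of (15) generates the orbits, and it depends on $\pi_\eta$ and $L$ only through $\rho$. Therefore $d\varphi/d\eta=L/(\pi_\eta\sinh^2\eta)$.

Put $\zeta=z/\sqrt\sigma$ and $t=b\zeta$. Then $|\pi_\eta|=m_2\rho\sqrt{1-t^2}$, and (15) gives $\sinh\eta\,d\eta=m_1^2\,dy/E$. Integrating from infinity to the turning point, we find
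$$\frac\chi2=\frac{E}{q^2}\int_{t=0}^{t=1}\frac{t}{\sqrt{1-t^2}}\,\frac{dy}{\sigma}.\tag{16}$$
Expand $dy/\sigma=\sum_kc_k\zeta^{k-1}d\zeta$. Then $\theta_k=I_kc_k/q^2$. The coefficient $c_k$ is the residue of $dy/(\sigma\zeta^k)=\sigma^{k/2-1}z^{-k}dy$ at $z=0$, which proves (14).

If $z$ and $q^2$ each count as one PN order, every term of $\sigma$ and of $\partial y/\partial z$ has nonnegative order. Thus $\theta_k=\sum_{n\ge0}\theta_{kn}q^{2(n-k)}$, with $\theta_{kn}$ of order $n$, and
$$\theta_{kn}=kI_k\,y_{k,n+1-k}+R_{kn},\qquad 1\le k\le n+1 .\tag{17}$$
Here $R_{kn}$ is a polynomial in the masses and in the $y_{k'l}$ with $k'<k$ and order at most $n$. For $k>n+1$ only $R_{kn}$ is present.

This system is triangular with a numerical diagonal. Through any given order, the scattering angle therefore determines $y$, and *$y$ is polynomial if and only if the $\theta_{kn}$ are polynomials in the masses.*

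## III. The ambiguous part of the $n$PN Hamiltonian

We need two elementary facts.

**Lemma 1.** *Let $F\in r\mathcal A'_d$ be odd in $\mathbf n$. If $\dot F=0$, then $F=0$. If $\dot F\in\mathcal A_{d+1}$, then $F\in r\mathcal A_d$.*

Let $F_k=r^{1-k}f$ be the term of lowest PM order. If $\dot F=0$, Eq. (5) gives $\mathbf v\cdot\partial_{\mathbf r}F_k=0$, so $F_k$ is constant along the lines $\mathbf r+\mathbf vt$. For $k>1$ it tends to zero as $t\to\infty$. For $k=1$ its limits as $t\to\pm\infty$ are opposite. In both cases $F_k=0$, which proves the first claim.

The same argument shows that $\mathbf v\cdot\partial_{\mathbf r}$ is injective on each PM order, so it has a mass-independent left inverse. By (5), $\mathbf v\cdot\partial_{\mathbf r}F_k$ equals a term of $\dot F$ plus derivatives of $F_{k-1}$ multiplied by one mass. The second claim follows by induction on $k$.

By reflection symmetry, a vector $\mathbf K\in r\mathcal A'_{2n}$ and the tensor $\mathcal D_iK_j$ are both odd in $\mathbf n$. In particular, *$H$ determines $\mathbf G$*: at the lowest order where two solutions of (4) differ, their difference obeys $\dot{\mathbf K}=0$.

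**Lemma 2.** *Every scalar $\Omega\in\mathcal A_{2n+2}$ with $\mathcal D\Omega=0$ can be written as*
$$\Omega=\dot g-m_1m_2\sum_{k=1}^{n+1}\lambda_k\,\frac{w^{n+1-k}}{r^k},\tag{18}$$
*where $g\in r\mathcal A_{2n+1}$, $\mathcal Dg=0$, and $\lambda_k$ is a homogeneous polynomial of degree $k-1$ in the masses. The same holds in $\mathcal A'$, with homogeneous functions $\lambda_k$.*

This is the usual reduction to isotropic form, with the masses kept track of. Such an $\Omega$ is a sum of terms $(\mathbf v^2)^\alpha(\mathbf n\cdot\mathbf v)^{2\beta}/r^k$, and
$$\frac{d}{dt}\frac{(\mathbf v^2)^\alpha(\mathbf n\cdot\mathbf v)^{2\beta+1}}{r^{k-1}}
=\frac{(\mathbf v^2)^\alpha(\mathbf n\cdot\mathbf v)^{2\beta}}{r^k}\Big[(2\beta+1)\mathbf v^2-(2\beta+k)(\mathbf n\cdot\mathbf v)^2\Big]+M\,O(r^{-k-1}).$$
Since $2\beta+k>0$, this removes all powers of $\mathbf n\cdot\mathbf v$ at PM order $k$. We then replace $\mathbf v^2$ by $w$. Both steps leave remainders of higher PM order, multiplied by powers of $M$. Repeating them for $k=1,\dots,n+1$ gives (18).

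We now show that the test used in Ref. [2] is a complete criterion.

**Result 3.** *Let $H$ be a point-mass Hamiltonian, Poincaré invariant through order $n\ge1$, and let $\Omega\in\mathcal A_{2n+2}$ be a scalar. The following are equivalent.*

1. *$H+\Omega$ is Poincaré invariant through order $n$.*
2. *The vector $\mathbf D\equiv-\partial\Omega/\partial\mathbf u_1-\partial\Omega/\partial\mathbf u_2$ is a total time derivative $\dot{\mathbf K}$, with $\mathbf K\in r\mathcal A'_{2n}$.*
3. *$\Omega$ has the form (18), with polynomial $\lambda_k$ and some $g\in r\mathcal A_{2n+1}$ ($\mathcal Dg=0$ is not required).*

Assume statement 1. The center-of-mass vectors of $H+\Omega$ and $H$ agree below order $n$, by uniqueness. Let $\mathbf K$ be their difference at order $n$. The first relation (4) gives $\mathcal D\Omega+\dot{\mathbf K}=0$, which is statement 2.

Assume statement 2. By Lemma 1, $\mathbf K\in r\mathcal A_{2n}$. The curl $\mathcal D_iK_j-\mathcal D_jK_i$ has time derivative $-[\mathcal D_i,\mathcal D_j]\Omega=0$, so it vanishes by Lemma 1. In the variables $(\mathbf r,\mathbf v,\mathbf u_2)$ we have $\mathcal D=\partial/\partial\mathbf u_2$. Hence $\mathbf K=\mathcal Dg'$, with
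$$g'=\int_0^1\mathbf u_2\cdot\mathbf K(\mathbf r,\mathbf v,s\mathbf u_2)\,ds\ \in\ r\mathcal A_{2n+1}.$$
(Integration over the common velocity is a familiar device [15].) It follows that $\mathcal D(\Omega+\dot g')=0$, and Lemma 2 gives statement 3.

Assume statement 3. The sum in (18) commutes with $\mathbf G_0$, so adding it to $H_n$ does not disturb (4) at order $n$. The term $\dot g$ comes from a canonical transformation (6). This gives statement 1.

**Result 4.** *Every point-mass Hamiltonian that is Poincaré invariant through order $n$ is equivalent, through that order, to $H[y]$ with a polynomial $y$. This $y$ is unique through order $n$.*

At the Newtonian order there is nothing to prove. Suppose that $H$ has been transformed to agree with $H[y]$ below order $n'\le n$, where $y$ is polynomial and has no terms of order $n'$. By Results 1 and 3, $H_{n'}-H_{n'}[y]$ has the form (18). A transformation (6) removes $\dot g$. By (12), the choice $y_{k,n'+1-k}=\lambda_k$ absorbs the rest. This completes the induction. Uniqueness follows from (17), because $\chi$ is invariant.

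Three consequences follow.

- The vector $\mathbf G$ is automatically polynomial in the masses, since it is a transform of $\mathbf G[y]$.
- Every solution through order $n$ extends to all orders, since $H[y]$ does. Lorentz invariance at higher orders therefore never restricts a lower order.
- The $\lambda_k$ in (18) are unique, since they are the changes of the invariants $y_{k,n+1-k}$.

For Hamiltonians symmetric under exchange of the bodies, the $\lambda_k$ are symmetric polynomials. Up to canonical transformations, a basis of the allowed ambiguities at order $n$ is then
$$m_1m_2\,M^{k-1}\nu^s\,\frac{w^{n+1-k}}{r^k},\qquad 1\le k\le n+1,\quad 0\le s\le\Big\lfloor\frac{k-1}{2}\Big\rfloor .\tag{19}$$
The test-mass limit fixes the terms with $s=0$. The number of coefficients that remain free is exactly
$$\sum_{k=1}^{n+1}\Big\lfloor\frac{k-1}2\Big\rfloor=\Big\lfloor\frac{n^2}4\Big\rfloor ,\tag{20}$$
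that is, $0,1,2,4,6,9$ for $n=1,\dots,6$. As an upper bound this count follows from [11,12]. Results 3 and 4 show that it is attained.

At the 3PN order the two free terms are $m_1^2m_2^2\,w/r^3$ and $m_1^2m_2^2M/r^4$. The second is the static ambiguity.

## IV. The ambiguous part in the center-of-mass frame

Consider a center-of-mass Hamiltonian
$$H^{\rm cm}=\sqrt{m_1^2+\mathbf p^2}+\sqrt{m_2^2+\mathbf p^2}-\frac{m_1m_2}{r}+\sum_{n\ge1}V^{\rm cm}_n .\tag{21}$$
Here $V_n^{\rm cm}\in\mathcal A'_{2n+2}$ depends only on $\mathbf r$ and $\mathbf v=M\mathbf p/(m_1m_2)$, and its dependence on the mass ratio is arbitrary. We allow canonical transformations with generators in $r\mathcal A'_{2n+1}$ that depend on the same variables. (A different kinetic function of $\mathbf p^2$, as in effective-one-body coordinates, is brought to this form by rescaling $|\mathbf p|$. This does not change $\chi$.)

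**Result 5.** *Through order $n$, $H^{\rm cm}$ is canonically equivalent to the restriction to $\mathbf P=0$ of a Poincaré-invariant point-mass Hamiltonian if and only if*
$$\theta_{kn'}\ \text{is a polynomial in }m_1,m_2\qquad\text{for all } n'\le n,\ k\le n'+1.\tag{22}$$
*That Hamiltonian is unique up to equivalence. If $\chi$ is symmetric in the masses, it can be chosen symmetric under exchange of the bodies.*

Lemma 2 in $\mathcal A'$, Eq. (12), and the induction used for Result 4 show that every $H^{\rm cm}$ is equivalent to $H[y]\big|_{\mathbf P=0}$ for some $y$, polynomial or not. If (22) holds, then $y$ is polynomial by (17), and Result 1 supplies the required Hamiltonian. Conversely, if such a Hamiltonian exists, Result 4 and Eq. (17) give (22). They also give uniqueness.

For the last claim, suppose that $H$ is symmetric below order $n'$, and let $\bar H$ be its image under the exchange. Both have the same scattering angle. By Results 3 and 4, $\bar H_{n'}-H_{n'}=\dot g$. The transformation generated by $-g/2$ replaces $H_{n'}$ by the symmetric average $(H_{n'}+\bar H_{n'})/2$. Induction completes the proof.

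In the symmetric case, (22) says that $\theta_k/M^{k-1}$ is a polynomial in $\nu$ of degree at most $\lfloor(k-1)/2\rfloor$. This is the rule of Ref. [11], Eq. (2.39). The local 5PN and 6PN Hamiltonians of [12] were built to satisfy it. They therefore have Poincaré-invariant point-mass extensions, given by (10), for all values of their undetermined coefficients.

As a check we return to the 3PN order. Put $j=L/(m_1m_2)$ and $\hat E=(E-M)/(\nu M)$. The periastron advance of the ambiguous center-of-mass Hamiltonian is [16]
$$\frac{\Delta\Phi}{2\pi}=\frac3{j^2}\bigg[1+\frac{5(7-2\nu)}{4j^2}+\frac{5-2\nu}{2}\hat E+\frac{5\alpha_1}{2j^4}+\frac{\alpha_2\hat E}{j^2}+\frac{5-5\nu+4\nu^2}{4}\hat E^2\bigg],\tag{23}$$
where
$$\alpha_1=\frac{77}2+\Big(\frac{41\pi^2}{64}-\frac{125}3-\omega_{\rm static}\Big)\nu+\Big(\frac{83}{24}-\omega_{\rm kinetic}\Big)\nu^2,$$
$$\alpha_2=\frac{105}2+\Big(\frac{41\pi^2}{64}-\frac{218}3-\omega_{\rm static}\Big)\nu+\Big(\frac{221}{24}-\omega_{\rm kinetic}\Big)\nu^2 .$$
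For local dynamics, $\Delta\Phi(E,L)=\chi(E,L)+\chi(E,-L)$, continued to $E<M$ [17]. The coefficient of $j^{-k}$ in (23), for even $k$, is thus $2q^k\theta_k/(\pi E^{k-1})$. With $\hat E=q^2/2+\cdots$ and $E=M(1+\nu q^2/2+\cdots)$, we obtain
$$\theta_{43}=\frac{3\pi}4M^3\bigg[\frac{105}2+\Big(\frac{41\pi^2}{64}-\frac{557}{12}-\omega_{\rm static}\Big)\nu+\Big(\frac{41}{24}-\omega_{\rm kinetic}\Big)\nu^2\bigg].\tag{24}$$
The term $M^3\nu^2=m_1^2m_2^2/M$ is not a polynomial. Condition (22) therefore gives $\omega_{\rm kinetic}=41/24$, the value of [3], and leaves $\omega_{\rm static}$ free.

Finally, we give the potential of general relativity. The conservative scattering angle through 3PM order [18,11] has
$$\theta_1=\frac{2\gamma^2-1}{q^2},\qquad \theta_2=\frac{3\pi M(5\gamma^2-1)}{8q^2},\qquad
\theta_3=\frac{64q^6+72q^4+12q^2-1}{3q^6}E^2-\frac{2m_1m_2}{q^2}\,C,$$
$$C=\frac23\gamma(14\gamma^2+25)+\frac{4(4\gamma^4-12\gamma^2-3)}{q}\,{\rm arcsinh}\sqrt{\frac{\gamma-1}2}=4+18q^2+\cdots .$$
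With $N=m_2+m_1\gamma$, so that $N^2-m_1^2q^2=E^2$, Eq. (14) reads
$$q^2\theta_1=y_1,\qquad q^2\theta_2=\frac\pi2y_2,\qquad q^2\theta_3=2y_3+\frac{2Ny_1y_2}{q^2}-\frac{E^2y_1^3}{3q^4},$$
$$q^2\theta_4=\frac{3\pi}4\bigg[y_4+\frac{N(2y_1y_3+y_2^2)+m_1^2y_1^2y_2}{q^2}\bigg].$$
Solving these equations, and using (24) for the last one, gives
$$\begin{aligned}
y_1&=2\gamma^2-1,\qquad\qquad y_2=\tfrac34M(5\gamma^2-1),\\
y_3&=(12q^2+14)E^2-\tfrac34(10q^2+13)MN+\frac{3m_1(m_2-m_1)}{\gamma+1}-m_1m_2\,C,\\
y_{40}&=4(m_2^3-m_1^3)-\tfrac{44}3m_1m_2^2-\tfrac{65}3m_1^2m_2+\Big(\tfrac{41\pi^2}{64}-\omega_{\rm static}\Big)Mm_1m_2 .
\end{aligned}\tag{25}$$
Equations (8)–(10) and (25) give the generators in an arbitrary frame, complete through both the 3PM and the 3PN order.

Two checks can be made. First, at the 1PN order the transformation (6) with $g=\frac12m_1m_2\,\mathbf n\cdot\mathbf u_2$ turns (10) into the standard $H$ and $\mathbf G$ of [3]. Second, inserting (25) into (14) with $k=6$ gives
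$$\theta_{63}=\frac{15\pi}4M^5\bigg[\frac{77}2+\Big(\frac{41\pi^2}{64}-\frac{125}3-\omega_{\rm static}\Big)\nu+\frac74\nu^2\bigg].$$
This reproduces the coefficient $\alpha_1$ of (23), which was not used as input.

## V. Conclusions

We have classified the Poincaré-invariant local dynamics of two point masses at all PN orders. Each is equivalent to the closed form (10) with a unique mass-polynomial potential. The total-time-derivative test of Ref. [2] decides, at every order, whether an ambiguous term is allowed. In the center-of-mass frame, the full content of Lorentz invariance for point masses is the mass polynomiality of the scattering angle.

Once exchange symmetry and the test-mass limit are imposed, $\lfloor n^2/4\rfloor$ coefficients remain at the $n$PN order. Like the 3PN static ambiguity, they require further input from the field equations. The classification does not cover spins, radiation reaction, or the nonlocal tail terms and their logarithms, which begin at the 4PN order.

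## References

[1] P. Jaranowski and G. Schäfer, Phys. Rev. D **57**, 7274 (1998); **60**, 124003 (1999).

[2] P. Jaranowski and G. Schäfer, Ann. Phys. (Leipzig) **9**, 378 (2000).

[3] T. Damour, P. Jaranowski, and G. Schäfer, Phys. Rev. D **62**, 021501 (2000), gr-qc/0003051.

[4] L. Blanchet and G. Faye, Phys. Lett. A **271**, 58 (2000).

[5] T. Damour, P. Jaranowski, and G. Schäfer, Phys. Lett. B **513**, 147 (2001).

[6] P. Jaranowski and G. Schäfer, Phys. Rev. D **92**, 124043 (2015); L. Bernard, L. Blanchet, G. Faye, and T. Marchand, Phys. Rev. D **97**, 044037 (2018).

[7] H. Lee and S. Lee, arXiv:2305.10739; H. Lee, K. Lee, and S. Lee, arXiv:2307.05626.

[8] B. Bakamjian and L. H. Thomas, Phys. Rev. **92**, 1300 (1953).

[9] Ph. Droz-Vincent, Rep. Math. Phys. **8**, 79 (1975); I. T. Todorov, JINR Report E2-10125 (1976); A. Komar, Phys. Rev. D **18**, 1887 (1978).

[10] *Covariant spinning Effective-One-Body model*, arXiv:2612.46022.

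[11] T. Damour, Phys. Rev. D **102**, 024060 (2020), arXiv:1912.02139.

[12] D. Bini, T. Damour, and A. Geralico, Phys. Rev. Lett. **123**, 231104 (2019); Phys. Rev. D **102**, 024061 and 024062 (2020).

[13] F. Gross, Phys. Rev. **186**, 1448 (1969).

[14] G. Kälin and R. A. Porto, JHEP **01** (2020) 072; N. E. J. Bjerrum-Bohr, A. Cristofoli, and P. H. Damgaard, arXiv:1910.09366.

[15] L. L. Foldy and R. A. Krajcik, Phys. Rev. D **12**, 1700 (1975); A. Nicolis, arXiv:2010.04743.

[16] T. Damour, P. Jaranowski, and G. Schäfer, Phys. Rev. D **62**, 044024 (2000), gr-qc/9912092.

[17] G. Kälin and R. A. Porto, JHEP **02** (2020) 120.

[18] Z. Bern, C. Cheung, R. Roiban, C.-H. Shen, M. P. Solon, and M. Zeng, Phys. Rev. Lett. **122**, 201603 (2019).
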